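\documentclass[12pt]{article}

\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amsthm}

\newcommand{\I}{\mathrm{i}}
\newcommand{\act}{\triangleright}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RII}{\mathcal{R}_{\mathrm{II}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xh}{\widehat{\mathcal{X}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Uq}{\mathcal{U}_q(\mathrm{su}_2)}
\newcommand{\Mat}{\mathrm{Mat}_4}
\newcommand{\Jack}[2]{\frac{\partial_{q^2} #1}{\partial_{q^2} #2}}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf A short proof of the separation of differential calculus
on quantum Minkowski space}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{abstract}
Bachmaier and Blohmann found two variables in which the derivatives of
central functions on quantum Minkowski space obey a chain rule with partial
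Jackson derivatives. A short proof of this result is given. The Leibniz rule
turns derivatives into commutators, and the only further input is the action
of the $R$-matrix on the metric and on the square of the time coordinate.
Neither entries nor higher powers of $L$-matrices are computed. The same
argument extends the calculus to an algebra which contains the separating
variables, where the chain rule holds for all rational functions of them.
\end{abstract}

\section{Introduction}

\subsection{Wave equations on noncommutative space-time}

Quantum Minkowski space \cite{CSSW} is a deformation of space-time which keeps
a deformed Poincar\'e symmetry \cite{OSWZ}. The momenta act on it as partial
derivatives with a twisted Leibniz rule \cite{Majid93}, so that the wave
equations of free particles \cite{Blohmann} become noncommutative differential
equations. These are awkward to solve in the standard coordinates. Although
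the time coordinate $x_0$ is central, the spatial derivatives of its square do
not vanish, and a particle at rest is not described by a function of $x_0$
alone.

\subsection{The noncommutative chain rule}

This difficulty was removed by Bachmaier and Blohmann \cite{BB}. From $x_0$
and the four-square $x^2$ they formed the variables
\begin{equation}
\label{eq:xi}
  \xi_\pm = \tfrac12\Bigl(x_0 \pm \sqrt{(x_0)^2 - \tfrac{4}{[2]^2}\,x^2}\,\Bigr).
\end{equation}
Their main result, Proposition~3 of \cite{BB}, is that the gradient of every
polynomial $f(\xi_+,\xi_-)$ is
\begin{equation}
\label{eq:chain}
  \nabla f = \Jack{f}{\xi_+}\,\nabla\xi_+ + \Jack{f}{\xi_-}\,\nabla\xi_- \,.
\end{equation}

Their proof computes the action of the $L$-matrix on $x_0$ in a spinor basis,
derives a quadratic equation for the resulting matrix from the algebra of
$q$-Pauli matrices, and expresses its powers by Chebyshev polynomials. It also
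relies on two calculations, of $\nabla x^2$ and of $\nabla\xi_\pm$, which are
reported to be long and are not printed. We are not aware of another proof.
The purpose of this paper is to show that none of these computations is
needed.

Several of our ingredients are known. The variables $\xi_\pm$, the quadratic
equation, and its spectral projections are due to \cite{BB}; we derive what we
need about them anew. That the derivative on a quantum orthogonal space is a
commutator with the differential of the squared length was observed by Zumino,
see \cite{Steinacker,CHZ}. The quadratic equation is of the Cayley--Hamilton
type familiar from reflection equation algebras \cite{GPS}. Gurevich and
Saponov \cite{GS} extended derivatives on $U(u(2))$ to the roots of such an
equation by extending a matrix valued homomorphism, and we treat the square
root in Eq.~\eqref{eq:xi} in the same spirit. The step which shortens the
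proof is to use the commutator formula for time and four-square together. The
quadratic equation and the chain rule then both follow from one linear
relation between $\nabla x_0$ and $\nabla x^2$.

\subsection{Structure, main result, notation}

Sec.~\ref{sec:Calculus} sets up the calculus. The proof occupies
Sec.~\ref{sec:Proof}. The linear relation and the quadratic equation are
obtained in Proposition~\ref{th:Y}, and the chain rule in
Proposition~\ref{th:Main}. Sec.~\ref{sec:Wave} recovers the rest state of a
massive particle, and Sec.~\ref{sec:Conclusion} discusses why the separation
works. For completeness, Appendix~\ref{sec:App} verifies the standard facts
about the algebra and the $R$-matrix which we quote.

Notation: $q$ is a real number different from $0$ and $\pm1$, and we write
$\lambda = q-q^{-1}$, $[2]=q+q^{-1}$, and $(n)_{q^2}=(q^{2n}-1)/(q^2-1)$.
Greek indices run through $\{0,-,+,3\}$ and are summed when repeated. A
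central element and the corresponding scalar matrix are denoted by the same
letter.

\section{Differential calculus on quantum Minkowski space}
\label{sec:Calculus}

\subsection{Quantum Minkowski space}

We use the conventions of \cite{BB}.

\begin{Definition}
Quantum Minkowski space $\X$ is the complex algebra with generators $x_0$,
$x_-$, $x_+$, $x_3$, where $x_0$ is central and
\begin{equation}
\label{eq:rel}
\begin{gathered}
  q^{-1}x_-x_3 - q x_3x_- = -\lambda x_-x_0\,,\qquad
  q^{-1}x_3x_+ - q x_+x_3 = -\lambda x_+x_0\,,\\
  x_-x_+ - x_+x_- = \lambda x_3(x_3-x_0)\,.
\end{gathered}
\end{equation}
\end{Definition}

The nonzero components of the metric are $\eta^{00}=1$, $\eta^{-+}=q^{-1}$,
$\eta^{+-}=q$, and $\eta^{33}=-1$. The inverse matrix $\eta_{\mu\nu}$ has the
same entries. We put $x^\mu=\eta^{\mu\nu}x_\nu$. The four-square
$x^2=x_\mu x^\mu$ is central \cite{LWW}, and so are
\begin{equation}
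  s := x_0\,,\qquad p := \frac{x^2}{[2]^2}\,.
\end{equation}
Eq.~\eqref{eq:xi} says that $s$ and $p$ are the sum and the product of $\xi_+$
and $\xi_-$. They are algebraically independent, and $\X$ has no zero divisors
(Appendix~\ref{sec:App}). Hence $\X$ is a subalgebra of the following algebra.

\begin{Definition}
Let $\K=\C(\xi_+,\xi_-)$ be the field of rational functions in two variables,
with $\C[s,p]$ embedded by $s=\xi_++\xi_-$ and $p=\xi_+\xi_-$. The extended
quantum Minkowski space is $\Xh := \K\otimes_{\C[s,p]}\X$.
\end{Definition}

The field $\K$ is central in $\Xh$. It carries the automorphisms
$T_+f=f(q^2\xi_+,\xi_-)$ and $T_-f=f(\xi_+,q^2\xi_-)$, and the partial Jackson
derivatives
\begin{equation}
\label{eq:Jackson}
  \Jack{f}{\xi_\pm} := \frac{T_\pm f-f}{(q^2-1)\,\xi_\pm}\,.
\end{equation}

\subsection{Quantum Lorentz algebra}

The algebra $\X$ is a module algebra over the quantum Lorentz algebra
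$\Uq\otimes\Uq$, whose irreducible representations we label by two spins. The
generators $x_\mu$ span the representation $V=(\frac12,\frac12)$, on which we
write $h\act x_\nu = x_\sigma\,\rho(h)^\sigma{}_\nu$. The tensor
$\eta := x_\mu\otimes x^\mu\in V\otimes V$ is Lorentz invariant. The time
coordinate is invariant under the Hopf subalgebra of rotations, which is the
image of the coproduct of $\Uq$.

The calculus is built on the universal $\R$-matrix
$\RII=\R_{[1]}\otimes\R_{[2]}$ of Eq.~\eqref{eq:Lorentz}. Let $\hat R$ be its
action on $V\otimes V$ followed by the flip,
\begin{equation}
  \hat R(x_\nu\otimes x_\tau)
  = R^{\sigma\mu}{}_{\nu\tau}\; x_\mu\otimes x_\sigma\,,\qquad
  R^{\sigma\mu}{}_{\nu\tau}
  = \rho(\R_{[1]})^\sigma{}_\nu\,\rho(\R_{[2]})^\mu{}_\tau\,.
\end{equation}
In terms of the projections onto the four irreducible summands of
$V\otimes V$ we have the standard formulas
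\begin{gather}
\label{eq:spec}
  q\hat R = q^2P_{(1,1)} - P_{(1,0)} - P_{(0,1)} + q^{-2}P_{(0,0)}\,,\\
\label{eq:trace}
  P_{(0,0)}(x_\mu\otimes x_\nu) = \frac{\eta_{\mu\nu}}{[2]^2}\,\eta\,.
\end{gather}
They are Eqs.~(4.3) and (4.11) of \cite{LWW}, whose matrix
$\hat R_{II}$ corresponds to $(q\hat R)^{-1}$. Appendix~\ref{sec:App} derives
them in the present conventions.

\subsection{Noncommutative differential calculus}

The partial derivatives on $\X$ are defined by \cite{Majid93,BB}
\begin{equation}
  \partial^\mu\act x_\nu=\delta^\mu_\nu\,,\qquad
  \Delta(\partial^\mu)=\partial^\mu\otimes1
  +\kappa L^\mu{}_\nu\otimes\partial^\nu\,.
\end{equation}
Here $\kappa$ multiplies elements of degree $n$ by $q^n$, and
$L^\mu{}_\nu=\R_{[1]}\,\rho(\R_{[2]})^\mu{}_\nu$ has coproduct
$L^\mu{}_\sigma\otimes L^\sigma{}_\nu$ and counit $\delta^\mu_\nu$. For
$g\in\X$ we form the column $\nabla g\in\X^4$ and the matrix $M_g\in\Mat(\X)$
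with entries
\begin{equation}
  (\nabla g)^\mu=\partial^\mu\act g\,,\qquad
  (M_g)^\mu{}_\nu=\kappa L^\mu{}_\nu\act g\,.
\end{equation}
The two coproducts say that $M$ is a unital algebra homomorphism and that
\begin{equation}
\label{eq:Leibniz}
  \nabla(fg)=(\nabla f)\,g+M_f\nabla g\,.
\end{equation}
On the Lorentz scalar $p$, which has degree two, $L$ acts by its counit.
Therefore
\begin{equation}
\label{eq:Mp}
  M_p=q^2p\,.
\end{equation}
On generators we have
$(M_{x_\nu})^\mu{}_\tau=q\,x_\sigma R^{\sigma\mu}{}_{\nu\tau}$. If we identify
a column $\omega$ with the tensor $x_\mu\otimes\omega^\mu\in V\otimes\X$, the
two terms of $\nabla(x_\nu x_\tau)$ are thus
\begin{equation}
\label{eq:quadratic}
  (\nabla x_\nu)\,x_\tau=x_\nu\otimes x_\tau\,,\qquad
  M_{x_\nu}\nabla x_\tau=q\hat R(x_\nu\otimes x_\tau)\,.
\end{equation}

\section{Computation of derivatives}
\label{sec:Proof}

\subsection{Derivatives as commutators}

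For an element $g$ and a column $\omega$ write
$[g,\omega]:=M_g\omega-\omega g$. If $z$ is central, expanding both sides of
$\nabla(zg)=\nabla(gz)$ by Eq.~\eqref{eq:Leibniz} gives
\[
  (M_z-z)\nabla g=[g,\nabla z]\,.
\]
We take $z=s$ and $z=p$. With Eq.~\eqref{eq:Mp} and the abbreviation
\begin{equation}
\label{eq:Ydef}
  Y:=\frac{M_s-s}{q^2-1}\in\Mat(\X)
\end{equation}
we obtain, for all $g\in\X$,
\begin{align}
\label{eq:comms}
  (q^2-1)\,Y\,\nabla g&=[g,\nabla s]\,,\\
\label{eq:commp}
  (q^2-1)\,p\,\nabla g&=[g,\nabla p]\,.
\end{align}
Since $s$ is central and $M$ is a homomorphism, $Y$ commutes with every $M_g$.

\subsection{Time and four-square}

The right hand sides of Eqs.~\eqref{eq:comms} and \eqref{eq:commp} are linked
by a relation between $\nabla s$ and $\nabla p$.

\begin{Proposition}
\label{th:Y}
We have $(\nabla p)^\mu=x^\mu/(q[2])$ and
\begin{align}
\label{eq:key}
  (s-Y)\nabla s&=\nabla p\,,\\
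\label{eq:CH}
  (s-Y)\,Y&=p\,.
\end{align}
\end{Proposition}

\begin{proof}
The tensor $x_0\otimes x_0$ is invariant under rotations. The summands $(1,0)$
and $(0,1)$ restrict to the spin~1 representation of rotations, which has no
invariant vector, so $x_0\otimes x_0$ has no component in them. By
Eq.~\eqref{eq:trace} its component in $(0,0)$ is $\pi:=\eta/[2]^2$. The
remainder $x_0\otimes x_0-\pi$ lies in $(1,1)$. Now Eqs.~\eqref{eq:quadratic}
and \eqref{eq:spec} give
\begin{align*}
  \nabla p&=(1+q\hat R)\,\pi=(1+q^{-2})\,\pi\,,\\
  M_s\nabla s&=q^2(x_0\otimes x_0-\pi)+q^{-2}\pi
  =q^2s\nabla s-(q^2-1)\nabla p\,.
\end{align*}
The first line is the formula for $(\nabla p)^\mu$, and the second is
Eq.~\eqref{eq:key}.

Next, multiply Eq.~\eqref{eq:comms} from the left by $s-Y$, which commutes
with $M_g$. By Eqs.~\eqref{eq:key} and \eqref{eq:commp},
\[
  (q^2-1)(s-Y)Y\,\nabla g=[g,(s-Y)\nabla s]=[g,\nabla p]
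  =(q^2-1)\,p\,\nabla g\,.
\]
The columns $\nabla x_\nu$ are the four unit vectors, so Eq.~\eqref{eq:CH}
follows.
\end{proof}

\subsection{Separation of variables}

Over $\Xh$, Eq.~\eqref{eq:CH} reads $(Y-\xi_+)(Y-\xi_-)=0$. Hence
\begin{equation}
\label{eq:Pi}
  \Pi_\pm:=\frac{Y-\xi_\mp}{\xi_\pm-\xi_\mp}
\end{equation}
are orthogonal idempotents with $\Pi_++\Pi_-=1$ and
$Y=\xi_+\Pi_++\xi_-\Pi_-$. They commute with $M_g$ for all $g\in\X$, because
$Y$ does. By Eqs.~\eqref{eq:Ydef} and \eqref{eq:Mp},
\[
  M_s=(q^2\xi_++\xi_-)\,\Pi_++(\xi_++q^2\xi_-)\,\Pi_-\,,\qquad
  M_p=q^2\xi_+\xi_-\,.
\]
In other words, the formula
\begin{equation}
\label{eq:Mf}
  M_f=(T_+f)\,\Pi_++(T_-f)\,\Pi_-
\end{equation}
holds for $f=s$ and $f=p$. Its right hand side is a homomorphism on all of
$\K$, so it holds for every $f\in\C[s,p]$. This leads to the main result.

\begin{Proposition}
\label{th:Main}
There is a unique extension of $M$ to a homomorphism $\Xh\to\Mat(\Xh)$ such
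that Eq.~\eqref{eq:Mf} holds for all $f\in\K$, and then a unique extension of
$\nabla$ to a linear map $\Xh\to\Xh^4$ obeying the Leibniz
rule~\eqref{eq:Leibniz}. For every rational function $f(\xi_+,\xi_-)$, and in
particular for every polynomial,
\[
  \nabla f=\Jack{f}{\xi_+}\,\nabla\xi_++\Jack{f}{\xi_-}\,\nabla\xi_-\,.
\]
The gradients of the separating variables are $\nabla\xi_\pm=\Pi_\pm\nabla x_0$,
with components
\begin{equation}
\label{eq:gradxi}
  (\nabla\xi_\pm)^\mu=\frac{1}{\xi_\pm-\xi_\mp}
  \Bigl(\xi_\pm\,\delta^\mu_0-\frac{x^\mu}{q[2]}\Bigr).
\end{equation}
\end{Proposition}

\begin{proof}
The homomorphism~\eqref{eq:Mf} on $\K$ and the given homomorphism $M$ on $\X$
agree on $\C[s,p]$ and have commuting images. They therefore combine to a
unique homomorphism on the tensor product $\Xh$.

Eq.~\eqref{eq:commp} was deduced from the Leibniz rule, the centrality of $p$,
and Eq.~\eqref{eq:Mp}. So the only possible extension of $\nabla$ is
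\[
  \nabla g:=[g,\theta]\,,\qquad\theta:=\frac{\nabla p}{(q^2-1)\,p}\,.
\]
This map agrees with the given one on $\X$ by Eq.~\eqref{eq:commp}, and it
obeys the Leibniz rule because $[fg,\theta]=[f,\theta]\,g+M_f[g,\theta]$.

Since $s-Y=\xi_-\Pi_++\xi_+\Pi_-$ and $p=\xi_+\xi_-$, Eq.~\eqref{eq:key} gives
\[
  \theta=\frac{\Pi_+\nabla s}{(q^2-1)\,\xi_+}
        +\frac{\Pi_-\nabla s}{(q^2-1)\,\xi_-}\,.
\]
An element $f\in\K$ is central, so by Eq.~\eqref{eq:Mf}
\begin{equation}
\label{eq:final}
  \nabla f=(M_f-f)\,\theta
  =\frac{T_+f-f}{(q^2-1)\,\xi_+}\,\Pi_+\nabla s
  +\frac{T_-f-f}{(q^2-1)\,\xi_-}\,\Pi_-\nabla s\,.
\end{equation}
Setting $f=\xi_\pm$ yields $\nabla\xi_\pm=\Pi_\pm\nabla s$, and with this
Eq.~\eqref{eq:final} is the chain rule. Finally, Eq.~\eqref{eq:key} gives
$(Y-\xi_\mp)\nabla s=\xi_\pm\nabla s-\nabla p$, which is
Eq.~\eqref{eq:gradxi}.
\end{proof}

The proof is now complete, and it remains to compare the statement with that
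of \cite{BB}. A symmetric polynomial $f$ lies in $\X$, so that $\nabla f$ is
its gradient in the original calculus. For other $f$ a branch of the square
root in Eq.~\eqref{eq:xi} has to be chosen. The matrix called $L_{x_0}$ in
\cite{BB} is $q^{-1}M_s$, with eigenvalues $\tau_\pm=q\xi_\pm+q^{-1}\xi_\mp$
and with the projections~\eqref{eq:Pi}. There, $\nabla f$ is evaluated by
difference quotients for the two substitutions
$(x^2,x_0)\mapsto(q^2x^2,q\tau_\pm)$, under which the root $\xi_+-\xi_-$ is
sent to $q^2\xi_+-\xi_-$ and to $\xi_+-q^2\xi_-$, respectively. These
substitutions are $T_\pm$, and the denominators $q\tau_\pm-x_0$ are
$(q^2-1)\xi_\pm$. So the gradient of \cite{BB} is the one in
Eq.~\eqref{eq:final}, and Proposition~\ref{th:Main} contains their
Proposition~3 in full. It shows in addition that their choice of branch is
compatible with the Leibniz rule on the whole of $\Xh$.

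\section{Solution of the massive wave equation}
\label{sec:Wave}

As an illustration we recover the rest state found in \cite{BB}. The formal
series
\[
  \mathrm{e}_q(z)=\sum_{n\ge0}\frac{z^n}{(1)_{q^2}\cdots(n)_{q^2}}
\]
is its own Jackson derivative. The product
\begin{equation}
  \psi=\mathrm{e}_q(\I m\xi_+)\,\mathrm{e}_q(\I m\xi_-)
\end{equation}
is symmetric in $\xi_\pm$, so each of its homogeneous parts lies in $\X$. Both
partial Jackson derivatives of $\psi$ equal $\I m\psi$. Applying
Proposition~\ref{th:Main} degree by degree, we get
\begin{equation}
  \nabla\psi=\I m\psi\,(\nabla\xi_++\nabla\xi_-)=\I m\psi\,\nabla x_0\,.
\end{equation}
Thus $\partial^0\act\psi=\I m\psi$, the spatial derivatives of $\psi$ vanish,
and $\psi$ solves the quantum Klein--Gordon equation of mass $m$.

\section{Conclusion}
\label{sec:Conclusion}

Bachmaier and Blohmann asked which property of quantum Minkowski space makes
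the separation possible. The proof above locates it in two identities for the
central elements $s$ and $p$, namely $M_p=q^2p$ and $(s-Y)\nabla s=\nabla p$.
The first holds because $p$ is a Lorentz scalar. The second holds because
$x_0\otimes x_0$ is a $q$-symmetric tensor whose trace part multiplies out to
$p$. This also explains the constant $[2]^2$ in Eq.~\eqref{eq:xi}: it is the
quantum dimension of the four-vector representation. Given the two identities,
the Leibniz rule forces $\xi_\pm$ to be the eigenvalues of $Y$, and on each
eigenspace $M$ rescales one of them by $q^2$ and fixes the other. We have not
investigated which other quantum spaces have such a pair of central elements.

\appendix

\section{Basic facts and formulas}
\label{sec:App}

\paragraph{The algebra.}
With $y=x_3-x_0$ the relations~\eqref{eq:rel} become
\[
  x_-y=q^2yx_-\,,\qquad x_+y=q^{-2}yx_+\,,\qquad
  x_+x_-=x_-x_+-\lambda(y+x_0)y\,.
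\]
They present $\X$ as an iterated Ore extension of $\C[x_0,y]$, first by $x_-$
and then by $x_+$. The twisted derivation $\delta$ of the second step, given
by $\delta(x_0)=\delta(y)=0$ and $\delta(x_-)=-\lambda(y+x_0)y$, respects the
first relation because $\delta(x_-)$ commutes with $y$. Both twisting maps are
automorphisms, so $\X$ has no zero divisors. Modulo $y$ we obtain the
commutative polynomial ring $\C[x_0,x_-,x_+]$, in which $s$ and $p$ become
$x_0$ and $x_-x_+/[2]$. Hence $s$ and $p$ are algebraically independent.

\paragraph{The $R$-matrix.}
Let $\R$ be the universal $\R$-matrix of $\Uq$. The coproduct and the second
universal $\R$-matrix of the quantum Lorentz algebra are \cite{MajidBook}
\begin{equation}
\label{eq:Lorentz}
\begin{aligned}
  \Delta(a\otimes b)&=\R_{23}^{-1}\,
  (a_{(1)}\otimes b_{(1)}\otimes a_{(2)}\otimes b_{(2)})\,\R_{23}\,,\\
  \RII&=\R_{41}^{-1}\R_{13}\R_{24}\R_{23}\,.
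\end{aligned}
\end{equation}
Let $W$ be the spin $\frac12$ representation of $\Uq$, so that $V=W\otimes W$.
Let $r=q^{H\otimes H/2}(1+\lambda E\otimes F)$ be the action of $\R$ on
$W\otimes W$, and let $\hat r$ be $r$ followed by the flip. As is well known,
$\hat r$ has the eigenvalue $q^{1/2}$ on spin~1 and $-q^{-3/2}$ on spin~0. The
flip of $V\otimes V=W^{\otimes4}$ exchanges the legs $1\leftrightarrow3$ and
$2\leftrightarrow4$, whence
\[
  \hat R=r_{23}^{-1}\;\hat r_{13}\,\hat r_{24}\;r_{23}\,.
\]
By Eq.~\eqref{eq:Lorentz}, $r_{23}$ carries the Lorentz action on $V\otimes V$
to the action in which the first copy of $\Uq$ acts on the legs $1,3$ and the
second on the legs $2,4$. So the eigenvalue of $\hat R$ on $(j,k)$ is the
product of the eigenvalues of $\hat r$ on spin $j$ and on spin $k$. This is
Eq.~\eqref{eq:spec}.

The projection onto $(0,0)$ has the form $t\mapsto\beta(t)\,\eta$, where
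$\beta$ is an invariant bilinear form with $\beta(\eta)=1$. The map
$v\mapsto(\beta\otimes\mathrm{id})(v\otimes\eta)$ is an endomorphism of the
irreducible representation $V$, hence a scalar $c$. This means that
$\beta(x_\mu\otimes x_\nu)=c\,\eta_{\mu\nu}$. From
$1=\beta(\eta)=c\,(1+q^{-2}+q^2+1)=c\,[2]^2$ we obtain Eq.~\eqref{eq:trace}.

\end{document}
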